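\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sumstar}[1]{\sideset{}{^*}\sum_{#1}}

\begin{document}
\title{Short proofs of converse theorems with twists by Ramanujan sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bettin et al.\ conjectured that the functional equations of the twists by
Ramanujan sums imply modularity at every level, and proved five theorems in
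that direction. We give shorter proofs of these theorems. The central one,
on subgroups of finite index, comes from the observation that a vanishing
sum of roots of unity lowers the dimension of the space spanned by its
coefficients when those roots are adjoined to the ground field.
\end{abstract}
\maketitle

\section{Introduction}
Let $N$ and $k$ be positive integers, and let $\xi$ be a Dirichlet character
modulo $N$ with $\xi(-1)=(-1)^k$. Write $e(x)=e^{2\pi ix}$. To a series
$F(z)=\sum_{n\ge1}F_ne(nz)$ with polynomially bounded coefficients and a
periodic function $\psi$ on $\Z$, attach
$$
\Lambda_F(s,\psi)=\Gamma_\C\bigl(s+\tfrac{k-1}2\bigr)
\sum_{n=1}^\infty F_n\psi(n)n^{-s-\frac{k-1}2},
\qquad\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s).
$$
We omit $\psi$ when it is identically $1$. Hecke \cite{Hecke} showed that for
$N\le4$, the analytic continuation and functional equation of $\Lambda_F(s)$
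force $F$ to be a modular form of level $N$. At higher levels this is false,
and Weil \cite{Weil} repaired it by adding the twists by primitive characters.
Bettin et al.\ \cite{src} proposed to use instead the Ramanujan sums
$c_q(n)=\sum^*_{a\bmod q}e(an/q)$, where the star restricts to $(a,q)=1$.
Their functional equations serve as a linear substitute for an Euler product.

\begin{conjecture}[{\cite[Conjecture~1.1]{src}}]\label{conj}
Let $f$ and $g$ be two series as above. Suppose that for each $q\ge1$ coprime
to $N$, both $\Lambda_f(s,c_q)$ and $\Lambda_g(s,c_q)$ extend to entire
functions of finite order, related by
\begin{equation}\label{eq:fe}
\Lambda_f(s,c_q)=i^k\xi(q)(Nq^2)^{\frac12-s}\Lambda_g(1-s,c_q).
\end{equation}
Then $f\in M_k(\Gamma_0(N),\xi)$.
\end{conjecture}

The main results of \cite{src} are five cases of the conjecture. The central
one is the case in which $f$ is invariant under a subgroup of finite index:
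two of the others end by invoking it, and a third reuses its proof. In
Section~\ref{sec:results} we prove all five with unchanged hypotheses,
assuming no result of \cite{src}. Theorems~\ref{thm:index}--\ref{thm:single}
have the same numbers as there, and Theorem~\ref{thm:small} is
\cite[Theorem~2.1]{src}. The simplifications are as follows.
\begin{enumerate}
\item Theorems~\ref{thm:index} (finite index) and~\ref{thm:comm} (commutator
subgroup) both follow from one counting statement, Theorem~\ref{thm:count}.
The original proofs build a square linear system with one prime for each
coset and show by induction that its determinant is nonzero, after extracting
a subsystem by Hall's marriage theorem in the commutator case. We need no
linear system, only the dimension count in Lemma~\ref{lem:dim}.
\item Theorem~\ref{thm:abs} (modularity of $|f|$) no longer depends on finding
generators of $\Gamma_1(N)$ with a common upper-left entry.
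\item Theorem~\ref{thm:single} (character twists of one prime modulus)
originally required a variance estimate for divisors of shifted primes, proved
with an upper bound sieve and a normal order theorem of Halberstam. In
Section~\ref{sec:generating} we use only primes in fixed progressions.
\item Theorem~\ref{thm:small} (small levels) is proved by hand. A Euclidean
descent replaces the generating sets that were verified by computer.
\end{enumerate}
One item is not reproved. Theorem~2.5 of \cite{src} comes with a table of
admissible primes below $10^9$ for ten levels, found by machine. Our set of
admissible primes is the same, so the table still applies, but we have neither
repeated nor simplified that computation. We also make no claim on
Conjecture~\ref{conj} in general.

We keep several ideas of \cite{src}: the relation in Lemma~\ref{lem:relation},
the use of cyclotomic degrees on Fourier coefficients, the logarithmic count
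of cosets in Theorem~\ref{thm:comm}, the convexity argument in
Theorem~\ref{thm:abs}, and the elliptic elements in Theorem~\ref{thm:small}.
The use of elliptic elements goes back to Weil \cite{Weil} and to Conrey and
Farmer \cite{CF}. Twists of a single prime modulus were first shown to
suffice, given an Euler product, by Diaconu, Perelli and Zaharescu \cite{DPZ}.

Later work has concentrated on series with an Euler product. Further levels
are treated in \cite{BCOZ,Zhang,BLZ}, and Booker, Lee and Zubrilina \cite{BLZ}
use Ramanujan sums to show that there are finitely many such series of given
level, even weight and growth exponent. These theorems do not contain those of
\cite{src}, for which we know of no proofs besides the original ones.

\section{Main results}\label{sec:results}
Throughout, $f$ and $g$ satisfy the hypotheses of Conjecture~\ref{conj}.
For $\gamma=\sm ABCD\in\GL_2^+(\R)$ put
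$(F|\gamma)(z)=(\det\gamma)^{k/2}(Cz+D)^{-k}F(\gamma z)$, and set
$$
T^x=\mat1x01,\qquad\omega_M=\mat0{-1}M0,\qquad
W=\omega_NT^{-1}\omega_N^{-1}=\mat10N1.
$$
We use two classical facts about series $F,\tilde F$ with polynomially bounded
coefficients. The first is Hecke's lemma \cite[Theorem~4.3.5]{Miyake}: if
$\Lambda_F$ and $\Lambda_{\tilde F}$ are entire of finite order, then
\begin{equation}\label{eq:hecke}
\Lambda_F(s)=i^kM^{\frac12-s}\Lambda_{\tilde F}(1-s)
\quad\Longrightarrow\quad F|\omega_M=\tilde F.
\end{equation}
With $q=1$ in \eqref{eq:fe}, this gives $f|\omega_N=g$, and hence $f|W=f$. The
second is that if $F$ obeys the transformation law of $M_k(\Gamma_0(N),\xi)$,
then it is holomorphic at the cusps \cite[Theorem~2.1.4]{Miyake}.

For $\gamma=\sm ABCD\in\Gamma_0(N)$ define $h_\gamma=\xi(A)f|\gamma-f$. Then
\begin{equation}\label{eq:cocycle}
h_{\delta\gamma}=\xi(A)h_\delta|\gamma+h_\gamma
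\qquad(\delta\in\Gamma_0(N)).
\end{equation}
Thus $G=\{\gamma:h_\gamma=0\}$ is a group containing $-I$, $T$ and $W$, and
$h_\gamma$ depends only on the coset $G\gamma$. In each theorem we must show
that $G=\Gamma_0(N)$.

By a \emph{fraction} we mean a point $a/q\in\Q\cup\{\infty\}$ with
$(q,aN)=1$. Any matrix $\gamma_{q,a}\in\Gamma_0(N)$ with top row $(q,-a)$ sends
$a/q$ to $0$. The stabilizer of $0$ is $\pm\langle W\rangle\subseteq G$, so for
a fraction $x$ we may put $h_x=h_\gamma$ for any $\gamma$ with $\gamma x=0$.
By \eqref{eq:cocycle} we have $h_{x-1}=h_x|T$, so $h_x|T^x$ depends only on
$x\bmod1$. Lemma~\ref{lem:relation} turns \eqref{eq:fe} into
\begin{equation}\label{eq:relation}
\sumstar{a\bmod q}h_{a/q}\big|T^{a/q}=0.
\end{equation}
Finally, if $\gamma=\sm ABCD\notin G$ then $C\ne0$, and $T^j\gamma\in G\gamma$
has upper-left entry $A+jC$. Therefore
\begin{equation}\label{eq:primes}
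\text{for every prime $q\equiv A\bmod C$, there is a fraction $a/q$ with
$h_{a/q}=h_\gamma$.}
\end{equation}

\begin{theorem}\label{thm:count}
Let $\nu(X)$ be the number of distinct functions $h_{a/q}$ as $a/q$ runs over
the fractions with prime denominator $q\le X$. If $\nu(X)=o(X/\log X)$, then
$f\in M_k(\Gamma_0(N),\xi)$.
\end{theorem}
\begin{proof}
For prime $q$, only finitely many of the translates $h_{a/q}|T^j=h_{a/q-j}$ are
distinct, so $h_{a/q}$ has an integer period. By \eqref{eq:primes} and
Dirichlet's theorem, so does every $h_\gamma$.

Suppose that $h_\gamma\ne0$ for some $\gamma=\sm ABCD$. It is not constant,
because $h_\gamma|W=h_{\gamma W}$ is periodic and $(Nz+1)^{-k}$ is not. So its
Fourier series has a nonzero term in $e(nz/m)$, for some nonzero integers
$m,n$. Let $\lambda(x)$ be the coefficient of $e(nz/m)$ in $h_x$, and note that
$|\lambda(x)|$ depends only on $x\bmod1$.

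Let $q\equiv A\bmod C$ be a prime not dividing $mn$. Using the representatives
$a=mb$ in \eqref{eq:relation} and taking the coefficient of $e(nz/m)$, we get
$$
\sum_{b=1}^{q-1}\lambda(mb/q)\,e(nb/q)=0.
$$
By \eqref{eq:primes}, the numbers $\lambda(mb/q)$ are not all zero. As $q$
varies up to $X$, these numbers span a $\Q$-vector space of dimension at most
$\nu(X)$. By Lemma~\ref{lem:dim} there are at most $\nu(X)$ such primes
$q\le X$, contrary to the prime number theorem for progressions.
\end{proof}

\begin{theorem}\label{thm:index}
If $f$ is invariant under a subgroup $H$ of finite index in $\Gamma_1(N)$,
then $f\in M_k(\Gamma_0(N),\xi)$.
\end{theorem}
\begin{proof}
Since $H\subseteq G$, we have $\nu(X)\le[\Gamma_0(N):H]$ in
Theorem~\ref{thm:count}.
\end{proof}

\begin{theorem}\label{thm:abs}
If $|(f|\gamma)(z)|=|f(z)|$ for all $\gamma$ in a congruence subgroup of
$\Gamma_0(N)$, then $f\in M_k(\Gamma_0(N),\xi)$.
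\end{theorem}
\begin{proof}
We may suppose that $f\ne0$. By Lemma~\ref{lem:congruence} the hypothesis
extends to every $\gamma\in\Gamma_1(N)$, and by the open mapping theorem
$(f|\gamma)/f$ is then a constant of modulus $1$. So for a prime
$q\equiv1\bmod N$ we have $h_{a/q}=(\epsilon_a-1)f$ with $|\epsilon_a|=1$.
Lemma~\ref{lem:nonzero} provides a multiple $n$ of $q$ with $f_n\ne0$. The
$n$th coefficient of \eqref{eq:relation} gives
$\sum_{a=1}^{q-1}(\epsilon_a-1)=0$, so every $\epsilon_a$ is $1$. As this holds
for all such $q$, \eqref{eq:primes} shows that $\Gamma_1(N)\subseteq G$, and
Theorem~\ref{thm:index} applies.
\end{proof}

\begin{theorem}\label{thm:comm}
If $N$ is prime and $f|\gamma\delta=f|\delta\gamma$ for all
$\gamma,\delta\in\Gamma_0(N)$, then $f\in M_k(\Gamma_0(N),\xi)$.
\end{theorem}
\begin{proof}
Here $G$ contains all commutators, so it is normal with abelian quotient. Since
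$\gamma_{j,1}W^{-1}$ has top row $(j+N,-1)$, the matrices $\gamma_{j,1}$ fall
into at most $N-1$ classes modulo $G$.

Given a fraction $a/q\ne0$, choose an integer $j$ with $|ja-q|\le|a|/2$. If
$N\nmid j$, apply $\gamma_{j,1}$, which changes the numerator to $ja-q$. If
$N\mid j$, apply $W^{-j/N}$ to get $a/(q-ja)$, and then reduce modulo $1$ by a
power of $T$. Either way the numerator is at least halved in absolute value.

A fraction with denominator at most $X$, once reduced modulo $1$, is thus
carried to $0$ in at most $1+\log_2X$ rounds. Each round uses at most one
$\gamma_{j,1}$, and the order of the factors is immaterial modulo $G$. Hence
$\nu(X)\le(2+\log_2X)^{N-1}$, and Theorem~\ref{thm:count} applies.
\end{proof}

\begin{theorem}\label{thm:single}
There is a set $Q$ of primes, of density $1$ and depending only on $N$, with
the following property. Suppose that for one $q\in Q$ and every primitive
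$\chi\bmod q$, both $\Lambda_f(s,\chi)$ and $\Lambda_g(s,\overline\chi)$
extend to entire functions of finite order, related by
\begin{equation}\label{eq:fechi}
\Lambda_f(s,\chi)=i^k\xi(q)\chi(N)q^{-1}\tau(\chi)^2(Nq^2)^{\frac12-s}
\Lambda_g(1-s,\overline\chi),
\end{equation}
where $\tau(\chi)$ is the Gauss sum. Then $f\in M_k(\Gamma_0(N),\xi)$.
\end{theorem}
\begin{proof}
Let $H_q$ be generated by the elements of $\Gamma_0(N)$ with upper-left entry
$q$, and let $Q$ consist of the primes $q\nmid N$ with
$H_q\supseteq\Gamma_1(N)$. This set has density $1$ by
Theorem~\ref{thm:generate}. For the given $q$, Lemma~\ref{lem:relation} applies
to every character modulo $q$, so by orthogonality each $h_{a/q}$ vanishes.
Thus $G\supseteq H_q\supseteq\Gamma_1(N)$, and Theorem~\ref{thm:index} applies.
\end{proof}

\begin{theorem}\label{thm:small}
If $N\le9$ or $N\in\{11,15,17,23\}$, then $f\in M_k(\Gamma_0(N),\xi)$.
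\end{theorem}
\begin{proof}
Call a fraction $x$ \emph{good} if $h_x=0$, or equivalently if $x\in G\cdot0$.
Note that $h_\gamma=h_x$ whenever $\gamma x$ is good. Let $S$ be the set of
$j\in(\Z/N\Z)^\times$ for which $1/j$ and $-1/j$ are both good. This is well
defined because $W(1/j)=1/(j+N)$. Clearly $1\in S$, and if $N$ is odd then
\eqref{eq:relation} with $q=2$ gives $2\in S$.

\emph{Relations with two terms.} Let $x=a/q$ with $q\ge3$, and suppose that
all fractions with denominator $q$ other than $\pm x\bmod1$ are good. Then
\eqref{eq:relation} reads $h_x|T^{2x}=-h_{-x}$. Together with
\eqref{eq:cocycle} for $\delta=\gamma^{-1}$, this gives
\begin{equation}\label{eq:two}
h_y=\xi(A)h_x|T^{2x}\gamma\qquad
\text{if $\gamma y$ and $\gamma^{-1}(-x)$ are good.}
\end{equation}
For $N=8,11,15,17,23$, write $N=qs-1$ with
$(q,s)=(3,3),(3,4),(4,4),(3,6),(4,6)$ respectively. As
$\varphi(q)=\varphi(s)=2$, we can apply \eqref{eq:two} with $x=1/q$, $y=1/s$,
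$\gamma=\sm s{-1}{-N}q$, and again with $q$ and $s$ exchanged. We find that
$h_{1/q}$ is fixed by
$$
\mat{2/q-s}1{-N}q\mat{2/s-q}1{-N}s,
$$
which has trace $4/(qs)-2$. By Lemma~\ref{lem:elliptic}, $q\in S$, and likewise
$s\in S$.

Next apply \eqref{eq:two} with $y=x$ and the following data.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
N&x&\gamma&\gamma x&\gamma^{-1}(-x)&\tr(T^{2x}\gamma)\\\hline
6&2/5&\sm5{-2}{-12}5&0&0&2/5\\
15&3/8&\sm{11}{-4}{-30}{11}&-1/2&1/2&-1/2\\
23&1/3&\sm7{-3}{-23}{10}&-2/7&1/2&5/3
\end{array}
$$
The hypotheses hold in each row. For $N=6$ the fractions $\pm1/5$ are good
since $5\equiv-1$. For $N=15$ the matrices $\sm2{\mp1}{\mp15}8\in G$ have
inverses sending $\mp1/8$ to $0$. For $N=23$ the matrix $\sm41{23}6\in G$ sends
$-2/7$ to $1/4$. So by Lemma~\ref{lem:elliptic}, $\pm x$ are good in each row.
For $N=23$ this says that $3\in S$. For $N=15$, applying
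$\sm2{\mp1}{\pm15}{-7}\in G$ to $\pm3/8$ shows that $\pm2/11$ are good.

\emph{All units lie in $S$.} The set $S$ is closed under negation, and
inverting $\gamma_{j,\pm1}$ shows that it is closed under inversion. The
elements already found then give $S=(\Z/N\Z)^\times$, unless $N=17$ or $23$.
For these levels, note that $\gamma_{j,\pm1}\gamma_{j+1,\pm1}^{-1}$ has the form
$\gamma_{r,\pm1}$ with $r\equiv j/(j+1)\bmod N$. So if two of the units $j$,
$j+1$, $j/(j+1)$ lie in $S$, then so does the third. Modulo $17$, the
congruences $2/3\equiv-5$, $1/5\equiv7$ and $3/4\equiv5$ supply the missing
classes $\pm5,\pm7,\pm4$. Modulo $23$, the missing classes are, up to sign,
$2/3\equiv-7$, $3/4\equiv-5$ and their inverses.

\emph{Descent.} Suppose that some fraction $a/q$ is not good, and take $|a|$
minimal. Then $|a|\ge2$, so $j<q/a<j+1$ for an integer $j$. If $b/r$ is good,
then $\gamma_{r,b}\in G$ carries $a/q$ to a fraction with numerator $ra-bq$, so
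minimality gives
\begin{equation}\label{eq:minimal}
|r-bq/a|\ge1.
\end{equation}
Taking $b=1$, we see that neither $j$ nor $j+1$ is coprime to $N$. This is
impossible if $N$ is $1$ or a prime power. For $N=6$ it forces
$2j+1\equiv\pm5\bmod12$, and for $N=15$ it forces $2j+1\equiv\pm11\bmod30$. As
$W(2/r)=2/(r+2N)$, the fraction $2/(2j+1)$ is good in both cases, and it
violates \eqref{eq:minimal}.
\end{proof}

\section{Generating $\Gamma_1(N)$}\label{sec:generating}
Recall that $H_q$ is generated by the elements of $\Gamma_0(N)$ with upper-left
entry $q$. As in \cite[Theorem~3.2]{src}, we move a given matrix into $H_q$ by
powers of $T$ and $W$, which requires a shift of $q$ to have a divisor in a
prescribed residue class. The saving comes from asking for a \emph{prime}
divisor, so that the sieve of Eratosthenes with finitely many primes is enough.

\begin{theorem}\label{thm:generate}
The primes $q$ with $H_q\supseteq\Gamma_1(N)$ have density $1$.
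\end{theorem}
\begin{proof}
For $q\nmid N$ we have $T,W\in H_q$, since $\gamma_{q,1}$, $\gamma_{q,1}T$ and
$W\gamma_{q,1}$ share their upper-left entry. Fix $\gamma\in\Gamma_0(N)$ with
top row $(A,B)$. We claim that $\gamma\in H_q$ for almost all primes
$q\equiv A\bmod N$.

Replacing $\gamma$ by $\gamma W$ if necessary, assume that $A\ne0$. If
$\ell\equiv B\bmod A$ is a prime not dividing $AN$, and $q\equiv A\bmod N\ell$,
then
$$
\gamma\,T^{(\ell-B)/A}\,W^{(q-A)/(N\ell)}
$$
has top row $(q,\ell)$, so $\gamma\in H_q$. Let $L$ be a finite set of such
primes $\ell$. Among the primes $q\equiv A\bmod N$, those with
$q\not\equiv A\bmod\ell$ for all $\ell\in L$ have relative density
$\prod_{\ell\in L}\bigl(1-\frac1{\ell-1}\bigr)$. This can be made arbitrarily
small, because $\sum1/\ell$ diverges over the primes $\ell\equiv B\bmod A$. The
claim follows.

The group $\Gamma_1(N)$ has finite index in $\SL_2(\Z)$, so it has a finite set
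of generators $\delta_1,\ldots,\delta_r$. For each unit $A\bmod N$, apply the
claim to $\gamma_{A,1}$ and to
$\gamma_{A,1}\delta_1,\ldots,\gamma_{A,1}\delta_r$.
\end{proof}

\section{Lemmas}
\begin{lemma}\label{lem:relation}
Let $(q,N)=1$. Let $\chi\bmod q$ be either the trivial character or a
primitive character whose twists have the properties assumed in
Theorem~\ref{thm:single}. Then
$$
\sumstar{a\bmod q}\overline\chi(a)\,h_{a/q}\big|T^{a/q}=0.
$$
\end{lemma}
\begin{proof}
Put
$$
F=\sumstar{a\bmod q}\overline\chi(a)f|T^{a/q},\qquad
\tilde F=\xi(q)\sumstar{c\bmod q}\chi(-Nc)\,g|T^{c/q}.
$$
For trivial $\chi$, their $n$th coefficients are $c_q(n)f_n$ and
$\xi(q)c_q(n)g_n$. For primitive $\chi$, they are
$\tau(\overline\chi)\chi(n)f_n$ and
$\xi(q)\chi(-N)\tau(\chi)\overline\chi(n)g_n$, and
$\tau(\chi)\tau(\overline\chi)=\chi(-1)q$. So \eqref{eq:fe} or \eqref{eq:fechi},
combined with \eqref{eq:hecke}, gives
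\begin{equation}\label{eq:fricke}
F|\omega_{Nq^2}=\tilde F.
\end{equation}
Pair the residues $a$ and $c$ by $Nac\equiv-1\bmod q$. Then
$\chi(-Nc)=\overline\chi(a)$, and
$$
\omega_NT^{c/q}\omega_{Nq^2}^{-1}=\frac1q\mat q{-a}{-Nc}{(1+Nac)/q}T^{a/q}.
$$
Since $g=f|\omega_N$ and positive scalars act trivially, \eqref{eq:fricke}
becomes $F=\xi(q)\sum_a^*\overline\chi(a)f|\gamma_{q,a}T^{a/q}$, which is the
assertion.
\end{proof}

\begin{lemma}\label{lem:dim}
Let $E\subset\C$ be a $\Q$-vector space of finite dimension $d$. There are at
most $d$ primes $q$ that admit a relation $\sum_{a=1}^{q-1}u_ae(a/q)=0$ with
the $u_a\in E$ not all zero.
\end{lemma}
\begin{proof}
Let $q$ be such a prime, and put $\zeta=e(1/q)$. Let $K=\Q(e(1/m))$ with
$q\nmid m$, and let $L=K(\zeta)$. Then $[L:K]=\varphi(mq)/\varphi(m)=q-1$, so
$\zeta,\ldots,\zeta^{q-1}$ are linearly independent over $K$. Take a basis
$v_1,\ldots,v_r$ of the $K$-span $KE\subset\C$, and write
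$u_a=\sum_ic_{ai}v_i$ with $c_{ai}\in K$. Then
$$
\sum_{i=1}^r\Bigl(\sum_{a=1}^{q-1}c_{ai}\zeta^a\Bigr)v_i=0,
$$
and the inner sums are not all zero. Hence $\dim_LLE<\dim_KKE$. Starting from
$K=\Q$ and adjoining $e(1/q)$ for one such prime after another, we can lower
the dimension at most $d$ times.
\end{proof}

\begin{lemma}\label{lem:congruence}
If $N\mid M$, then $T$, $W$ and $\Gamma(M)$ generate $\Gamma_1(N)$.
\end{lemma}
\begin{proof}
Let $\gamma\in\Gamma_1(N)$ have top row $(A,B)$. Right multiplication by $T$
adds $A$ to $B$, and right multiplication by $W$ adds $NB$ to $A$. So we can
first make $B$ coprime to $M$, then make $A\equiv1\bmod M$, and then make
$B\equiv0\bmod M$. The resulting matrix is congruent modulo $M$ to a power of
$W$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $f\ne0$ and $q\nmid N$ is prime, then $f_n\ne0$ for some multiple $n$ of $q$.
\end{lemma}
\begin{proof}
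Otherwise $F=-f$ in \eqref{eq:fricke} for the trivial character, and that
equation becomes $-q^kg(q^2z)=\xi(q)\sum_nc_q(n)g_ne(nz)$. Since $g\ne0$ and
$c_q(n)$ never vanishes, the first nonzero terms of the two sides have
different indices, a contradiction.
\end{proof}

\begin{lemma}\label{lem:elliptic}
Let $h$ be holomorphic on the upper half-plane, and let $\gamma\in\SL_2(\Q)$
have trace in $(-2,2)\setminus\Z$. If $h|\gamma=\zeta h$ for a root of unity
$\zeta$, then $h=0$.
\end{lemma}
\begin{proof}
The matrix $\gamma=\sm ABCD$ fixes a point $z_0$ of the upper half-plane. The
number $\mu=Cz_0+D$ is an eigenvalue of $\gamma$, and $z\mapsto\gamma z$ has
derivative $\mu^{-2}$ at $z_0$. If $h\ne0$ has order $j\ge0$ at $z_0$, then
comparing leading Taylor coefficients gives $\mu^{-k-2j}=\zeta$. So $\mu$ is a
root of unity, and the rational number $\tr\gamma=\mu+\mu^{-1}$ is an algebraic
integer, a contradiction.
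\end{proof}

\end{document}
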